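\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the stability of the perfectly matched layer with variable damping for symmetric hyperbolic systems: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine which symmetric hyperbolic systems $\partial_tU+\sum_jA_j\partial_jU=0$ can be surrounded by a Cartesian perfectly matched layer (PML) that is stable for every choice of damping. The answer is an algebraic \emph{cross condition}: whenever each $\xi_j$ is real or purely imaginary, so is each eigenvalue of $\sum_j\xi_jA_j$.
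First, under this condition we prove that the PML solution grows at most polynomially in time, for all bounded non-negative damping profiles, in any dimension, edges and corners included. The constants depend only on the matrices $A_j$.
Second, when the condition fails, we show that a semi-infinite corner supports exponential growth, whatever the shape of the profile.
Third, we prove that in the stable case a layer of width $\delta$ and integrated damping $\sigma$ has an error of order $\exp(-c\,\delta\sigma/t)$, up to powers of $t$.
Fourth, we obtain discontinuous Galerkin spectral element approximations whose stability constants are independent of the mesh, the polynomial degree and the damping.
Finally, we evaluate the condition for electromagnetic and elastic waves. It holds for isotropic elastodynamics, and we classify the stable orthotropic solids in two dimensions and, under a standard ordering of the moduli, in three.
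\end{abstract}

\section{Introduction}

Simulations of waves in unbounded media require an artificial boundary that lets outgoing waves leave. The perfectly matched layer (PML) of B\'erenger \cite{Ber}, usually derived by complex coordinate stretching \cite{CW}, is the most common choice for acoustic, electromagnetic and elastic waves. It destroys the symmetry of the equations, and with it the energy estimate. In some media it works for very long times, and in others it blows up. The basic question of the theory is to tell these two cases apart; see the review \cite{DK}.

For general systems, the available answers concern constant damping. B\'ecache, Fauqueux and Joly \cite{BFJ} introduced the geometric stability condition, which is necessary but not sufficient. For two-dimensional orthotropic elasticity they gave separate necessary and sufficient conditions. Further Fourier analysis is in \cite{AHK,BFKK}, and energy estimates for Maxwell's equations and the wave equation are in \cite{BJ,BGIK}. The damping in an actual layer is never constant, since it vanishes in the physical domain. Freezing coefficients does not by itself justify any conclusion about long times.

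For variable damping, Halpern, Petit-Bergez and Rauch \cite{HPR} proved well-posedness for large classes of systems. Halpern and Rauch treated Maxwell's equations with discontinuous damping \cite{HR1} and the Pauli system in a cube \cite{HR2}. These estimates allow exponential growth, and \cite{HR2} lists both long-time bounds and decay in the layer as open problems for variable damping. Long-time results are known for the scalar wave equation: by explicit formulas \cite{DJ}, for piecewise constant damping \cite{ChW}, and for a layer in one direction closing a waveguide \cite{BK}. We know of no such result for elastodynamics with variable damping and corners, and of no criterion that covers general systems.

The situation is similar for numerical approximations. Duru, Gabriel and Kreiss \cite{DGK} developed a discontinuous Galerkin spectral element method (DGSEM) for the acoustic PML, and showed that the numerical fluxes must also enter the auxiliary equations. Their energy argument in the Laplace space treats the stretching factors as constants when integrating by parts. For genuinely variable damping, the related bound in \cite{LDK} grows exponentially. Systems with several wave speeds are identified in \cite{DGK} as the next difficulty, and the extension to elastodynamics \cite{DRGKB} proves estimates for model strip, edge and corner problems.

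In this paper, we consider an arbitrary symmetric hyperbolic system with constant coefficients, and a PML with an independent damping profile in each direction. Our main result, Theorem \ref{th:main}, states that three properties are equivalent: the cross condition, the absence of growing plane waves for all constant dampings, and a polynomial bound in time for all variable dampings. Thus the frozen-coefficient test is exact for the Cartesian PML, and it reduces to a statement about the undamped dispersion relation. We also prove exponential instability when the condition fails, and exponential convergence when it holds. The stability proof uses only that the one-dimensional derivatives are skew-adjoint, so it applies without change to tensor-product discretizations.

The argument does not use an energy. The stretched derivatives in different directions commute, and we invert the PML operator by a Cauchy integral in all of them. The use of one-dimensional spectra goes back to work of Kim and Pasciak \cite{KP} on the time-harmonic acoustic PML. The resolvent bound we need is a version of the standard one for perturbed Dirac operators \cite{AKM}, and the integral is an instance of the joint functional calculus \cite{LLL}. The new ingredient is that the stable systems are exactly those whose dispersion relation is a hyperbolic polynomial, in the sense of G{\aa}rding \cite{Gar}, in the \emph{squares} of the frequency and the wave numbers. This gives the bound on the symbol that the integral requires.

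The paper is organized as follows. Section \ref{s:eq} introduces the equations and the cross condition. Section \ref{s:lap} gives the weak formulation and the estimate in the Laplace space. Stability, instability and convergence in the time domain are the subject of Section \ref{s:time}, and the DGSEM is treated in Section \ref{s:dg}. Section \ref{s:ex} contains the applications and Section \ref{s:sum} the conclusions. The proofs are in the appendices.

\section{Equations}\label{s:eq}

In this section, we introduce the hyperbolic system, its PML and the conditions that close the layer.

\subsection{The hyperbolic system}
Consider
\begin{equation}\label{eq:sys}
\partial_tU+\sum_{j=1}^nA_j\partial_jU=f,\qquad U(0)=U^0,\qquad x\in\R^n,\quad U\in\C^m,
\end{equation}
with constant Hermitian matrices $A_j$. A constant positive definite matrix in front of $\partial_tU$ can be removed by a change of unknowns. For $\xi\in\C^n$ write $A(\xi)=\sum_j\xi_jA_j$, and let $X=\R\cup i\R$.

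\begin{definition}
The system satisfies the \emph{cross condition} if, for every $\xi\in X^n$, all eigenvalues of $A(\xi)$ belong to $X$. Equivalently, all eigenvalues of $A(\xi)^2$ are real.
\end{definition}

In physical terms, a plane wave that is purely oscillatory or purely evanescent along each axis must have a real squared frequency. Throughout, $C$ denotes constants that depend only on $A_1,\dots,A_n$. We fix $\eta\in(0,1]$, depending only on these matrices, with $\eta\|A_1+\dots+A_n\|^2<1$, and set
\[
N=m+n,\qquad k=m+2n+2 .
\]

\subsection{The PML}
Let $d_j=d_j(x_j)\ge0$ be bounded measurable functions. The physical domain is the region where they all vanish. The PML is
\begin{equation}\label{eq:pml}
U=G+\sum_{j=1}^nW_j,\qquad \partial_tW_j+d_jW_j+A_j\partial_jU=0,\qquad W_j(0)=0,
\end{equation}
where $G(t)=U^0+\int_0^tf\,dt'$. This is B\'erenger's splitting. Differentiating the first equation gives the unsplit form $\partial_tU+\sum_j(A_j\partial_jU+d_jW_j)=f$. After a Laplace transform in time, \eqref{eq:pml} becomes \eqref{eq:sys} with $\partial_j$ replaced by $S_j^{-1}\partial_j$, where $S_j=1+d_j/s$.

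\subsection{Boundary conditions}
We let $x$ range over $\R^n$ or over a periodic box. The periodic case includes a box with reflecting walls when the system has mirror symmetries. By this we mean commuting Hermitian involutions $J_j$ with
\[
J_jA_j=-A_jJ_j,\qquad J_jA_l=A_lJ_j\quad(l\ne j).
\]
The wall condition on a face normal to $x_j$ is then $A_j(I-J_j)U=0$. Extend $d_j$ evenly across that face, and extend the fields by $U\mapsto J_jU$. This gives a periodic problem in a box of twice the size. A unique solution of that problem inherits the symmetry of the data, and its restriction solves the problem with walls. Examples are rigid or soft walls in acoustics, perfect conductors for Maxwell's equations, and sliding walls for orthotropic solids.

\section{Weak formulation and estimates for the PML in the Laplace space}\label{s:lap}

Here, we formulate the PML in a way that covers the continuous and the semi-discrete problems together. For each $j$, let $\HH_j$ be a complex Hilbert space, $D_j$ a skew-adjoint operator on $\HH_j$, and $d_j$ a bounded non-negative self-adjoint operator on $\HH_j$. No relation between $D_j$ and $d_j$ is assumed. All operators act on
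\[
\HH=\HH_1\otimes\dots\otimes\HH_n\otimes\C^m ,
\]
the matrices acting on the last factor. In the continuous case, $\HH_j$ is $L^2$ of a line or a circle and $D_j=\partial_j$.

A \emph{solution} of the PML consists of continuous functions $U,W_j:[0,\infty)\to\HH$ with $U=G+\sum_jW_j$, $W_j(0)=0$, and
\begin{equation}\label{eq:weak}
\frac{d}{dt}(W_j,\varphi)+(d_jW_j,\varphi)=(A_jU,D_j\varphi)\qquad\text{for all }\varphi\in\dom D_j .
\end{equation}
We call $F\in\HH$ \emph{admissible of order $l$} if $D^\alpha F$ is defined and $d_jD^\alpha F=0$ for all $j$ and all $|\alpha|\le l$. Smooth functions with compact support in the interior of the physical domain are admissible of every order.

The Laplace transform $(V,V_1,\dots,V_n)$ of an exponentially bounded solution satisfies $A_jV\in\dom D_j$ and
\begin{equation}\label{eq:str}
V+\sum_{j=1}^n(s+d_j)^{-1}D_jA_jV=F,\qquad V_j=-(s+d_j)^{-1}D_jA_jV,
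\end{equation}
where $F$ is the transform of $G$. For $s=a+ib=|s|e^{i\theta}$ with $a>0$ and $|\theta|<\pi/2$, introduce
\[
\epsilon=\cos\theta=\frac a{|s|},\qquad \kappa_0=e^{i\theta/2},\qquad K_j=-i\kappa_0(s+d_j)^{-1}D_j .
\]
The first equation in \eqref{eq:str} then reads
\begin{equation}\label{eq:strK}
\kappa_0V+i\sum_jK_jA_jV=\kappa_0F .
\end{equation}
We use the weighted norm
\[
\|V\|_s=\Big\|\prod_j(1+d_j/|s|)^{1/2}V\Big\|\ge\|V\|,
\]
which equals $\|V\|$ if $d_jV=0$ for all $j$. Finally, define the region between two branches of a hyperbola, and a weight,
\[
\Sigma=\Big\{\kappa\in\C:\ \Re\kappa^2>\frac\epsilon2\big(|\kappa|^2-\eta\big)\Big\},\qquad \gamma(\kappa)=\frac\epsilon4\sqrt{|\kappa|^2+\eta}.
\]
The next two lemmas say that the symbol of \eqref{eq:strK} is invertible on $\overline\Sigma^{\,n}$, and that $\Sigma$ contains the spectrum of each $K_j$.

\begin{lemma}\label{le:symbol}
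Under the cross condition, $\|(\kappa_0I+iA(\kappa))^{-1}\|\le C\epsilon^{-m}$ for all $\kappa=(\kappa_1,\dots,\kappa_n)\in\overline\Sigma^{\,n}$.
\end{lemma}

\begin{lemma}\label{le:res}
If $\kappa\in\C\setminus\Sigma$, then $\kappa-K_j$ is invertible and $\|(\kappa-K_j)^{-1}\|_s\le1/\gamma(\kappa)$.
\end{lemma}

In particular, $\Pi=\prod_j(K_j-i)^{-1}$ is a bounded injective operator.

\begin{theorem}\label{th:lap}
Assume the cross condition, and let $\Re s=a>0$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:str} has at most one solution.
\item[(ii)] If $F=\Pi F_*$ with $F_*\in\bigcap_l\dom D_l$, then there is a solution, and
\[
\|V\|_s\le C\epsilon^{-N}\|F_*\|_s,\qquad \|V_l\|_s\le C\epsilon^{-N}\|K_lF_*\|_s .
\]
\item[(iii)] If $F$ is admissible of order $n+1$, then there is a solution, it is holomorphic in $s$, and
\begin{equation}\label{eq:lapest}
\|V\|+\sum_j\|V_j\|\le C\Big(\frac{|s|}a\Big)^N\sum_{|\alpha|\le n+1}|s|^{-|\alpha|}\|D^\alpha F\| .
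\end{equation}
\end{enumerate}
\end{theorem}

The two lemmas and Theorem \ref{th:lap} are proved in Appendix \ref{a:lap}. Two features of \eqref{eq:lapest} matter. It holds in the whole right half-plane, and the damping does not appear in it.

\section{Stability and convergence of the PML in the time domain}\label{s:time}

In this section, we take $f=0$ and state the main results for the initial value problem.

\subsection{The stability criterion}

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The system satisfies the cross condition.
\item[(b)] No constant damping produces a growing plane wave. That is, for all $d\in[0,\infty)^n$, $\xi\in\R^n$ and $\Re s>0$,
\[
\det\Big(I+\sum_j\frac{i\xi_j}{s+d_j}A_j\Big)\ne0 .
\]
\item[(c)] For all bounded measurable profiles $d_j(x_j)\ge0$ on $\R^n$, and all $U^0$ admissible of order $k$, the PML has a solution with
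\begin{equation}\label{eq:main}
\|U(t)\|+\sum_j\|W_j(t)\|\le C\sum_{|\alpha|\le k}t^{|\alpha|}\|D^\alpha U^0\|,\qquad t\ge0 .
\end{equation}
\end{enumerate}
If they hold, then existence and \eqref{eq:main} hold in the general setting of Section \ref{s:lap}, in particular in a periodic box or a box with reflecting walls. The solution is unique among exponentially bounded ones.
\end{theorem}

The proof is in Appendix \ref{a:main}. A polynomial bound with a loss of derivatives is the notion of stability used in \cite{BFJ}, and some growth is unavoidable for the split fields. Indeed, if $U^0$ is admissible and $\sum_jA_j\partial_jU^0=0$, then $U=U^0$ and $W_j=-tA_j\partial_jU^0$. The exponent $k$ is not claimed to be optimal.

\subsection{Instability}
A failure of the cross condition is not an artefact of constant damping, and no shape of the profile removes it from a semi-infinite corner.

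\begin{theorem}\label{th:inst}
Suppose that the cross condition fails. Consider either of the following situations.
\begin{enumerate}
\item[(i)] \emph{A corner.} The domain is $\R^n$. For certain signs $\iota_j=\pm1$, determined by the system, the profiles satisfy
\[
d_j(\iota_jy)=0\quad(y<0),\qquad \liminf_{y\to\infty}\frac1y\int_0^yd_j(\iota_jz)\,dz\ge d_\infty>0 .
\]
\item[(ii)] \emph{A box.} The domain is any periodic box. The vector $\bar d$ of mean values of the profiles belongs to a certain non-empty open cone in $(0,\infty)^n$, determined by the system, and $d_\infty:=|\bar d|$ is large enough.
\end{enumerate}
Then there are a nowhere vanishing function $\phi\in L^2$, a vector $q\ne0$, and numbers $c>0$ and $a\ge d_\infty/C$ such that every solution satisfies
\begin{equation}\label{eq:growth}
\sum_j\|W_j(t)\|\ge c\,(e^{at}-1)\,\Big|\int q^TU^0\phi\,dx\Big| .
\end{equation}
If the profiles are Lipschitz continuous, the same lower bound holds for $(1+t)^2\sup_{t'\le t}\|U(t')\|$.
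\end{theorem}

The proof is in Appendix \ref{a:inst}. Among the smooth data supported in any open subset of the physical domain, only a hyperplane can escape exponential growth.

\subsection{Accuracy and convergence}
Consider a periodic box. Suppose that each of its circles is divided into finitely many physical intervals, on which $d_j=0$, separated by layers. Suppose that each layer has width at least $\delta$, and that the integral of $d_j$ over it is at least $\sigma$. A \emph{physical box} is a product of open physical intervals. Usually there is just one; a problem with reflecting walls has $2^n$ after reflection.

\begin{theorem}\label{th:conv}
Assume the cross condition. Let $U^0$ be smooth with compact support in the union of the physical boxes, and let $\Omega_0$ be one of them. Let $U^{\rm ex}$ solve \eqref{eq:sys} on $\R^n$ with the initial data $U^0|_{\Omega_0}$, extended by zero. Then, for all $t>0$,
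\[
\|U(t)-U^{\rm ex}(t)\|_{L^2(\Omega_0)}\le C\exp\Big(-\frac{\eta\,\delta\sigma}{4t}\Big)\sum_{|\alpha|\le k}t^{|\alpha|}\|\partial^\alpha U^0\| .
\]
\end{theorem}

The proof is in Appendix \ref{a:conv}. The exponent has the form known for the scalar wave equation \cite{DJ,BK}. By Theorems \ref{th:main} and \ref{th:conv}, stability for all constant dampings already implies exponential convergence for all variable ones.

\section{The discontinuous Galerkin spectral element method}\label{s:dg}

In this section, we apply the theory to a DGSEM on a periodic tensor-product mesh. Reflecting walls are included by reflecting the mesh.

\subsection{The Galerkin approximation}
Fix a direction, with elements of lengths $\Delta x_l$. On the reference element $[-1,1]$, use the Lagrange basis $\mathcal L_1,\dots,\mathcal L_{P+1}$ at the nodes of a Gauss, Gauss--Radau or Gauss--Lobatto rule. The rule and the degree may vary between elements. As in \cite{DGK}, let $H$ be the diagonal matrix of weights, $Q_{ij}=\int_{-1}^1\mathcal L_i\mathcal L_j'$, and $e_\pm=(\mathcal L_i(\pm1))_i$. Then
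\[
Q+Q^T=e_+e_+^T-e_-e_-^T .
\]
For a grid function $u=(u^l)$, put $u^l_\pm=e_\pm^Tu^l$ and $[u]_l=u^{l+1}_--u^l_+$. Let $\HH_j$ be the space of grid functions with the inner product $(u,v)=\sum_l\frac{\Delta x_l}2(v^l)^*Hu^l$, and define
\begin{equation}\label{eq:dgD}
(D_ju)^l=\frac2{\Delta x_l}H^{-1}\Big(Qu^l+\tfrac12e_+[u]_l+\tfrac12e_-[u]_{l-1}\Big).
\end{equation}
This is the derivative with the central flux. It is skew-adjoint, because
\[
2\Re(D_ju,u)=\sum_l\Big(|u_+^l|^2-|u_-^{l}|^2+\Re\big((\bar u_+^l+\bar u_-^{l+1})[u]_l\big)\Big)=0 .
\]
The discrete damping is defined by
\begin{equation}\label{eq:dgd}
(d_ju,v)=(d_j^{\rm nod}u,v)+\nu\sum_l[u]_l\overline{[v]_l},\qquad\nu\ge0,
\end{equation}
where $d_j^{\rm nod}$ is multiplication by arbitrary non-negative nodal values. The scheme is \eqref{eq:pml} with these $D_j$ and $d_j$.

The flux terms enter every auxiliary equation through $D_j$, which is the principle found in \cite{DGK}. For $\nu>0$, the scheme also penalizes the jumps of $W_j$ across the faces normal to $x_j$. This is a split form of the Lax--Friedrichs dissipation, and differs from the upwind flux of \cite{DGK}.

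\subsection{Numerical stability}

\begin{theorem}\label{th:dg}
Assume the cross condition. The following hold for all meshes, degrees, nodal damping values and $\nu\ge0$, with $C$ independent of all of them.
\begin{enumerate}
\item[(i)] The semi-discrete PML has no eigenvalue with positive real part.
\item[(ii)] If $f=0$ and $U^0$ is admissible of order $k$, then \eqref{eq:main} holds.
\item[(iii)] If $U^0=0$, and $f$ is smooth in time with $\partial_t^lf(0)=0$ for $l\le N$, then
\[
\|U(t)\|\le C\sum_{\alpha,\beta}t^{N+1+|\alpha|+|\beta|/2}\int_0^t\big\|d^{\beta/2}D^\alpha\partial_t^{N+1}f\big\|\,dt' .
\]
Here $d^{\beta/2}=\prod_jd_j^{\beta_j/2}$, and the sum is over $\alpha,\beta\in\{0,1\}^n$ with disjoint supports.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:dg}. In (iii), the source may be located anywhere, and at most one difference is taken in each direction. For interpolants of a smooth source, and for fixed $P$, $\nu$ and damping profiles, the right-hand side therefore stays bounded when a quasi-uniform mesh is refined. The proof applies equally to any skew-adjoint finite difference, finite element or Fourier approximation of $\partial_j$.

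\section{Examples}\label{s:ex}

In this section, we evaluate the cross condition. We write $w_j=\xi_j^2$, so that $\xi\in X^n$ corresponds to $w\in\R^n$. The proof of Lemma \ref{le:symbol} shows that the condition forces $\det(\tau^2I+A(\xi)^2)$ to be even in each $\xi_j$ separately. Any tilt of an anisotropic medium that breaks this symmetry, however small, therefore leads to Theorem \ref{th:inst}.

\subsection{Acoustic and electromagnetic waves}
For isotropic acoustics, for Maxwell's equations in vacuum and for the Pauli system, the non-zero eigenvalues of $A(\xi)^2$ equal a positive constant times $\sum_jw_j$. The cross condition holds.

For a dielectric with permittivity $\operatorname{diag}(1/a_1,1/a_2,1/a_3)$ and unit permeability, the non-zero eigenvalues of $A(\xi)^2$ are roots of Fresnel's equation
\[
\lambda^2-\lambda\sum w_i(a_j+a_l)+\Big(\sum w_i\Big)\Big(\sum w_ia_ja_l\Big)=0 .
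\]
The sums are over the cyclic permutations $(i,j,l)$ of $(1,2,3)$. With $y_i=(a_j-a_l)w_i$, the discriminant is $\sum_iy_i^2-2\sum_{i<j}y_iy_j$. It is a square if two of the $a_i$ coincide. Otherwise it is negative at $y_1=y_2=y_3=1$. Hence the condition holds exactly for isotropic and uniaxial crystals. The instability for three distinct permittivities was found in \cite{BFKK}.

\subsection{Elastic waves}
For the velocity--stress equations with unit density, the non-zero eigenvalues of $A(\xi)^2$ are those of the Christoffel matrix $M(\xi)$. The cross condition says that $M(\xi)$ has real eigenvalues for $\xi\in X^n$. We consider orthotropic solids aligned with the axes, with positive definite stiffness $(c_{ij})$ in Voigt notation.

\begin{theorem}\label{th:el}
\begin{enumerate}
\item[(i)] In two dimensions, the cross condition holds if and only if $c_{12}+c_{66}=0$ or
\begin{equation}\label{eq:2d}
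(c_{12}+c_{66})^2\le(c_{11}-c_{66})(c_{22}-c_{66}).
\end{equation}
\item[(ii)] In three dimensions, assume that $c_{11},c_{22},c_{33}$ exceed $c_{44},c_{55},c_{66}$, and that $c_{23}+c_{44}$, $c_{13}+c_{55}$ and $c_{12}+c_{66}$ are positive. The cross condition holds if and only if one of the following is true.
\begin{enumerate}
\item[(A)] $c_{44}=c_{55}=c_{66}=\mu$, and the symmetric $3\times3$ matrix $B$ with $B_{ii}=c_{ii}-\mu$ and $B_{ij}=c_{ij}+\mu$ for $i\neq j$ is positive semi-definite.
\item[(B)] The solid is transversely isotropic about a coordinate axis and, if that axis is labelled $x_3$,
\[
(c_{13}+c_{44})^2\le(c_{11}-c_{44})(c_{33}-c_{44}).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:el}. The strict form of \eqref{eq:2d} appears in \cite{BFJ} as a sufficient condition for constant damping in one direction. Theorem \ref{th:el} shows that this bound is sharp for a layer that surrounds the domain.

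Every isotropic solid satisfies (A), with $B$ of rank one. Theorems \ref{th:main}, \ref{th:conv} and \ref{th:dg} therefore apply to three-dimensional isotropic elastodynamics. Under the hypotheses of (ii), a cubic crystal satisfies the condition exactly when $2c_{44}\le c_{11}-c_{12}$. The inequality in (B) is $\varepsilon\ge\delta$ in terms of Thomsen's parameters \cite{Tho}. A solid with three distinct shear moduli never satisfies the condition.

\section{Summary and outlook}\label{s:sum}

For a symmetric hyperbolic system in a homogeneous medium, one algebraic condition decides whether the Cartesian PML is stable for every damping. If the condition holds, the layer is polynomially stable and exponentially accurate for all profiles, and tensor-product discretizations inherit the stability uniformly. If it fails, corners and suitable finite boxes support exponential growth. We do not claim that every individual finite layer is then unstable.

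Several questions remain. We have not decided whether $\|U(t)\|$, as opposed to the split fields, is bounded uniformly in time. Our proofs rely on the tensor-product structure. They do not cover scatterers, free surfaces, absorbing outer boundary conditions or upwind fluxes, and they do not address time discretization.

\appendix

\section{Proof of Theorem \ref{th:lap}}\label{a:lap}

We use the following theorem of G{\aa}rding \cite{Gar}. Let $h$ be a real homogeneous polynomial. Suppose that $h(e)>0$, and that $z\mapsto h(y+ze)$ has only real zeros for every real $y$. Then the connected component $\mathcal C$ of $\{h\ne0\}$ containing $e$ is an open convex cone. For $x\in\mathcal C$ and real $y$,
\begin{equation}\label{eq:garfac}
h(x+zy)=h(x)\prod_l(1+z\lambda_l)
\end{equation}
with real $\lambda_l$, which are non-negative if $y\in\overline{\mathcal C}$. In particular, for $x\in\mathcal C$,
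\begin{equation}\label{eq:gar}
|h(x+iy)|\ge h(x)\quad(y\text{ real}),\qquad h(x+y)\ge h(x)\quad(y\in\overline{\mathcal C}).
\end{equation}

\subsection{Proof of Lemma \ref{le:symbol}}
The polynomial $\det(\tau^2I+A(\xi)^2)$ has real coefficients. By the cross condition, it is real when $\xi_j$ is imaginary and all other variables are real. At such points, complex conjugation acts as $\xi_j\mapsto-\xi_j$. The polynomial is therefore even in each $\xi_j$, and
\[
\det(\tau^2I+A(\xi)^2)=h(\tau^2,\xi_1^2,\dots,\xi_n^2),
\]
where $h(w_0,\dots,w_n)$ is real and homogeneous of degree $m$. For real $w_1,\dots,w_n$, its zeros in $w_0$ are real, again by the cross condition. G{\aa}rding's theorem thus applies with $e=(1,0,\dots,0)$.

The cone $\mathcal C$ contains the convex set $\{w_0>0,\ w_1,\dots,w_n\ge0\}$, on which $h>0$. It also contains $(1,-\eta,\dots,-\eta)$, because
\[
h(1,-z,\dots,-z)=\det\big(I-z(A_1+\dots+A_n)^2\big)>0\qquad(0\le z\le\eta).
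\]

Let $\kappa\in\overline\Sigma^{\,n}$, and put $w=(\kappa_0^2,\kappa_1^2,\dots,\kappa_n^2)$ and $v=(1,|\kappa_1|^2,\dots,|\kappa_n|^2)$. Since $\Re\kappa_0^2=\epsilon$, the definition of $\Sigma$ gives
\[
\Re w=\tfrac\epsilon2v+\tfrac\epsilon2(1,-\eta,\dots,-\eta)+y,
\]
where $y$ has non-negative entries. Hence $\Re w\in\mathcal C$, and \eqref{eq:gar} yields
\begin{equation}\label{eq:lower}
|h(w)|\ge h(\Re w)\ge(\epsilon/2)^mh(v)>0 .
\end{equation}

Next, $(\tau I+iA(\xi))^{-1}=\mathcal N(\tau,\xi)/h(\tau^2,\xi_1^2,\dots,\xi_n^2)$, where
\[
\mathcal N(\tau,\xi)=(\tau I-iA(\xi))\operatorname{adj}(\tau^2I+A(\xi)^2)
\]
is a matrix polynomial of degree at most $2m-1$. For $\tau\in[1,2]$ and real $\xi$, the inverse has norm at most $1$. If also $|\xi_j|\le|\kappa_j|$ for all $j$, then \eqref{eq:gar} gives $\|\mathcal N(\tau,\xi)\|\le h(4v)=4^mh(v)$.

On polynomials of degree at most $2m-1$, the supremum norms over $[1,2]\times[-1,1]^n$ and over the closed unit polydisc are equivalent. Apply this to $(\tau,z)\mapsto\mathcal N(\tau,|\kappa_1|z_1,\dots,|\kappa_n|z_n)$. We obtain $\|\mathcal N(\kappa_0,\kappa)\|\le Ch(v)$, and division by \eqref{eq:lower} proves the lemma. \qed

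\subsection{Proof of Lemma \ref{le:res}}
For $\kappa\notin\Sigma$,
\begin{equation}\label{eq:prod}
\Im(\kappa\kappa_0)\,\Im(\kappa\bar\kappa_0)=\tfrac12\big(\epsilon|\kappa|^2-\Re\kappa^2\big)\ge\tfrac\epsilon4\big(|\kappa|^2+\eta\big).
\end{equation}
The two factors have the same sign, which is that of $\Im\kappa$. Each has modulus at most $|\kappa|$, so each has modulus at least $\gamma=\gamma(\kappa)$.

Work in $\HH_j$ and put $Y=\bar\kappa_0(s+d_j)=|s|\kappa_0+\bar\kappa_0d_j$. Then $\kappa-K_j=Y^{-1}(\kappa Y+iD_j)$. Since $iD_j$ is self-adjoint,
\[
\big|\Im\big((\kappa Y+iD_j)u,u\big)\big|\ge\gamma\big((|s|+d_j)u,u\big),\qquad u\in\dom D_j .
\]
The same bound holds for the adjoint, so the closed operator $\kappa Y+iD_j$ is invertible. If $(\kappa-K_j)u=v$, the left-hand side is at most $|(Yv,u)|$. As $|Y|\le|s|+d_j$, this gives
\[
\gamma\|(|s|+d_j)^{1/2}u\|\le\|(|s|+d_j)^{1/2}v\| .
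\]
The weights in the other directions commute with $K_j$, and the lemma follows. \qed

\subsection{The Cauchy integral}
In the coordinates $\kappa=x+iy$, the region $\Sigma$ is $(2+\epsilon)y^2<(2-\epsilon)x^2+\epsilon\eta$. Its positively oriented boundary $\Gamma$ consists of two graphs of slope at most $1$, and $y^2\le x^2+1/3$ on $\overline\Sigma$. Hence $r(\kappa)=(\kappa-i)^{-1}$ satisfies $|r(\kappa)|\le C/(1+|\kappa|)$ on $\overline\Sigma$, and
\begin{equation}\label{eq:int}
\int_\Gamma\frac{|r(\kappa)|}{\gamma(\kappa)}\,|d\kappa|\le\frac C\epsilon .
\end{equation}
For a matrix function $g$, holomorphic near $\overline\Sigma^{\,n}$ and bounded on it, define
\begin{equation}\label{eq:Phi}
\Phi[g]=\frac1{(2\pi i)^n}\int_{\Gamma^n}g(\kappa)\prod_jr(\kappa_j)(\kappa_j-K_j)^{-1}\,d\kappa_1\cdots d\kappa_n .
\end{equation}
The resolvents commute, since they act on different factors. By Lemma \ref{le:res} and \eqref{eq:int},
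\begin{equation}\label{eq:Phibound}
\|\Phi[g]\|_s\le C\epsilon^{-n}\sup\|g\| .
\end{equation}
With $R_j=(K_j-i)^{-1}$, we have
\begin{equation}\label{eq:rules}
\Phi[I]=\Pi,\qquad R_j\Phi[g]=\Phi[g]R_j=\Phi[r(\kappa_j)g].
\end{equation}
For the first identity, close each contour in the exterior of $\Sigma$. There the integrand is $O(|\kappa_j|^{-2})$, and its only pole is at $i$. For the second, insert the resolvent identity
\[
R_j(\kappa_j-K_j)^{-1}=r(\kappa_j)\big((\kappa_j-K_j)^{-1}+R_j\big)
\]
in \eqref{eq:Phi}. The last term contributes nothing, because $\int_\Gamma g\,r(\kappa_j)^2d\kappa_j=0$ by Cauchy's theorem in $\Sigma$.

Now take $g(\kappa)=(\kappa_0I+iA(\kappa))^{-1}$, which is allowed by Lemma \ref{le:symbol}. Consider the bounded operator
\[
\mathcal B=\Big(\kappa_0+i\sum_jA_jK_j\Big)\Pi=\kappa_0\Pi+i\sum_jA_j(I+iR_j)\prod_{l\ne j}R_l .
\]
It is a polynomial in the $R_j$ with matrix coefficients. The same polynomial in the $r(\kappa_j)$ equals $g(\kappa)^{-1}\prod_jr(\kappa_j)$. Therefore \eqref{eq:rules} gives
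\begin{equation}\label{eq:inv}
\mathcal B\,\Phi[g]=\Phi[g]\,\mathcal B=\Pi^2 .
\end{equation}
If $A_jV\in\dom D_j$ for all $j$, then $\Pi$ maps the left-hand side of \eqref{eq:strK} to $\mathcal BV$. For such $V$, equation \eqref{eq:strK} is thus equivalent to $\mathcal BV=\kappa_0\Pi F$.

\emph{Proof of (i).} If $F=0$, then $\Pi^2V=\Phi[g]\mathcal BV=0$, so $V=0$.

\emph{Proof of (ii).} Set
\begin{equation}\label{eq:V}
V=\kappa_0\Phi[g]F_* .
\end{equation}
Since $\Phi[g]$ commutes with $R_l$, we have $V\in\dom D_l$ and $K_lV=\kappa_0\Phi[g]K_lF_*$. By \eqref{eq:inv}, $\mathcal BV=\kappa_0\Pi^2F_*=\kappa_0\Pi F$, so $V$ is a solution. The bounds follow from \eqref{eq:Phibound}, Lemma \ref{le:symbol} and $V_l=-i\bar\kappa_0A_lK_lV$.

\emph{Proof of (iii).} If $d_jD_ju=0$, then $K_ju=-i\kappa_0s^{-1}D_ju$. For admissible $F$ we therefore have $F=\Pi F_*$ with
\begin{equation}\label{eq:Fstar}
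F_*=\prod_j\big(-i\kappa_0s^{-1}D_j-i\big)F,\qquad K_lF_*=-i\kappa_0s^{-1}D_lF_* .
\end{equation}
These vectors are annihilated by all $d_j$, so (ii) gives \eqref{eq:lapest}.

To prove holomorphy near a point $s_0$, keep $\kappa_0$, $\Sigma$ and $g$ at their values for $s_0$. Let $s$ vary only in $K_j(s)=-i\kappa_0(s+d_j)^{-1}D_j$ and in \eqref{eq:Fstar}. Equation \eqref{eq:strK} remains equivalent to the first equation in \eqref{eq:str}, and
\[
(s+d_j)(\kappa-K_j(s))=(s_0+d_j)(\kappa-K_j(s_0))+(s-s_0)\kappa .
\]
By Lemma \ref{le:res} and a Neumann series, $(\kappa-K_j(s))^{-1}$ exists for $\kappa\notin\Sigma$ and $s$ near $s_0$. It is holomorphic in $s$ and uniformly $O((1+|\kappa|)^{-1})$. The construction above is therefore valid for these $s$, and \eqref{eq:V} shows that $V$ and the $V_l$ are holomorphic. \qed

\section{Proof of Theorem \ref{th:main}}\label{a:main}

\subsection{The cross condition implies the estimate}
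Assume (a), in the general setting of Section \ref{s:lap}. Uniqueness follows from Theorem \ref{th:lap}(i) by a Laplace transform.

Let $F$ be admissible of order $n+1$, and let $\mathbf V(s)=(V,V_1,\dots,V_n)$ solve \eqref{eq:str}. Define
\begin{equation}\label{eq:E}
E(t)F=\frac1{2\pi i}\int_{\Re s=a}e^{st}s^{-N-2}\mathbf V(s)\,ds .
\end{equation}
By \eqref{eq:lapest}, $s^{-N-2}\mathbf V(s)$ is holomorphic and $O(|s|^{-2})$ in each half-plane $\Re s\ge a>0$. Hence $E(t)F$ is continuous, does not depend on $a$, vanishes for $t\le0$, and has Laplace transform $s^{-N-2}\mathbf V(s)$. By uniqueness of Laplace transforms, it solves the PML with $G=t^{N+1}F/(N+1)!$. Since $\int_\R|s|^{-2}db=\pi/a$,
\begin{equation}\label{eq:Ebound}
\|E(t)F\|\le Ce^{at}\sum_{|\alpha|\le n+1}a^{-N-1-|\alpha|}\|D^\alpha F\| .
\end{equation}

Let $U^0$ be admissible of order $k=N+n+2$, and put $\mathcal A=-\sum_jA_jD_j$. Define
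\[
U^\sharp=\sum_{l=0}^N\frac{t^l}{l!}\mathcal A^lU^0,\qquad W_j^\sharp=-A_jD_j\int_0^tU^\sharp\,dt',\qquad F=\mathcal A^{N+1}U^0 .
\]
Then $F$ is admissible of order $n+1$. Since $d_jW_j^\sharp=0$, the polynomials $U^\sharp$ and $W_j^\sharp$ satisfy \eqref{eq:weak}. Moreover,
\[
U^0+\sum_jW_j^\sharp=U^\sharp+\frac{t^{N+1}}{(N+1)!}F .
\]
Consequently
\begin{equation}\label{eq:sol}
(U,W_1,\dots,W_n)=(U^\sharp,W_1^\sharp,\dots,W_n^\sharp)+E(t)F
\end{equation}
solves the PML with $G=U^0$. Taking $a=1/t$ in \eqref{eq:Ebound} gives \eqref{eq:main}. This proves (c) and the final assertions of the theorem.

Statement (b) is Theorem \ref{th:lap}(i) with $\HH_j=\C$ and $D_j=i\xi_j$.

\subsection{The converse}
Let $\mathcal Q=\{z:\Re z\,\Im z>0\}$ be the union of the open first and third quadrants.

\begin{lemma}\label{le:zero}
If the cross condition fails, then $\det(I+A(\zeta))=0$ for some $\zeta\in\mathcal Q^n$.
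\end{lemma}

\begin{proof}
Let $p(\tau,\zeta)=\det(\tau I+A(\zeta))$, a homogeneous polynomial with real coefficients. Suppose that $p(1,\cdot)$ has no zero in $\mathcal Q^n$. The set $\mathcal Q$ is invariant under multiplication by non-zero real numbers and under $z\mapsto i\bar z$. By homogeneity and conjugation, it follows that
\[
p(\tau,\zeta)\ne0\qquad\text{for }\tau\in X\setminus\{0\},\ \zeta\in\mathcal Q^n .
\]
Write $p=\tau^lp_1$ with $p_1(0,\cdot)\not\equiv0$. Letting $\tau\downarrow0$, Hurwitz's theorem shows that $p_1(0,\cdot)$ has no zero in $\mathcal Q^n$. So the roots of the monic polynomial $p_1(\cdot,\zeta)$ avoid $X$ for all $\zeta\in\mathcal Q^n$.

Each component of $\mathcal Q^n$ contains a point $e^{i\pi/4}\xi$ with $\xi$ real. At that point the roots lie on $e^{i\pi/4}\R$, hence in $\mathcal Q$. By continuity they lie in $\mathcal Q$ for all $\zeta\in\mathcal Q^n$.

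Every $\xi\in X^n$ belongs to the closure of $\mathcal Q^n$. Thus each eigenvalue $\lambda$ of $A(\xi)$ satisfies $\Re\lambda\,\Im\lambda\ge0$. Applying this to $A(\bar\xi)=A(\xi)^*$ gives the opposite inequality. Hence $\lambda\in X$, and the cross condition holds.
\end{proof}

Suppose that (a) fails, and write the zero from Lemma \ref{le:zero} as
\begin{equation}\label{eq:zeta}
\zeta_j=\iota_j\alpha_j(1+i\beta_j),\qquad\iota_j=\pm1,\quad\alpha_j,\beta_j>0 .
\end{equation}
Put
\begin{equation}\label{eq:star}
a^*=\tfrac12\min_j\beta_j,\qquad s^*=a^*+i,\qquad d_j^*=\beta_j-a^*>0,\qquad\xi_j^*=\iota_j\alpha_j(1+\beta_j^2).
\end{equation}
Then $\zeta_j=i\xi_j^*/(s^*+d_j^*)$, so (b) fails. Statement (c) fails by Theorem \ref{th:inst}(i), whose proof uses only Lemma \ref{le:zero}. \qed

\section{Proof of Theorem \ref{th:inst}}\label{a:inst}

Suppose that $s=a+ib$ with $a>0$, $\zeta\in\C^n$ and $q\ne0$ satisfy $q^T(I+A(\zeta))=0$. Define
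\[
\phi(x)=\prod_j\big(s+d_j(x_j)\big)\exp\Big(-\zeta_j\int_0^{x_j}(s+d_j)\,dz\Big),\qquad\phi_j=\frac\phi{s+d_j}.
\]
Then $\partial_j\phi_j=-\zeta_j\phi$ and $d_j\phi_j=\phi-s\phi_j$. Assume for the moment that $\phi\in L^2(\R^n)$ in case (i), or that $\phi$ is periodic in case (ii). We may then test \eqref{eq:weak} with the complex conjugate of $q\phi_j$. Summing over $j$, we find for $\Lambda=\sum_j\int q^TW_j\phi_j\,dx$ that
\[
\Lambda'-s\Lambda+\int q^T(U-U^0)\phi\,dx=-\int q^TA(\zeta)U\phi\,dx=\int q^TU\phi\,dx .
\]
Hence
\[
\Lambda(t)=\frac{e^{st}-1}s\int q^TU^0\phi\,dx,
\]
which proves \eqref{eq:growth}. For Lipschitz profiles, \eqref{eq:weak} also gives
\[
(W_j(t),\varphi)=\int_0^t\big(A_jU(t'),\partial_j(e^{-(t-t')d_j}\varphi)\big)\,dt' .
\]
So $|\Lambda(t)|$ is bounded by a multiple of $(1+t)^2\sup_{t'\le t}\|U(t')\|$, which proves the last assertion. It remains to choose $s$ and $\zeta$.

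\emph{Case (i).} Take $\zeta$ from \eqref{eq:zeta}, $b=d_\infty/\max_j\beta_j$ and $a=\frac b2\min_j\beta_j$. Then $0<\beta_jb-a<d_\infty$. With $y=\iota_jx_j$,
\[
\Re\Big(\zeta_j\int_0^{x_j}(s+d_j)\,dz\Big)=\alpha_j\Big(-(\beta_jb-a)y+\int_0^yd_j(\iota_jz)\,dz\Big).
\]
This tends to $+\infty$ at least linearly, both as $y\to-\infty$ and as $y\to+\infty$. Thus $\phi\in L^2(\R^n)$.

\emph{Case (ii).} Let $L_j$ be the periods. The determinant in Theorem \ref{th:main}(b) is holomorphic in $s$ and tends to $1$ as $s\to+\infty$. It vanishes at the point \eqref{eq:star}. By Rouch\'e's theorem, there are small balls $\mathcal O_\xi$ about $\xi^*$ and $\mathcal O_d$ about $d^*$ such that it has a zero with $\Re s>a^*/2$ for all $(\xi,d)\in\mathcal O_\xi\times\mathcal O_d$.

The determinant is homogeneous of degree zero in $(s,\xi,d)$. For large $\lambda$, the ball $\lambda\mathcal O_\xi$ contains a point $\xi$ with $\xi_jL_j\in2\pi\mathbb Z$ for all $j$. If $\bar d\in\lambda\mathcal O_d$, we obtain a zero $s$ for $(\xi,\bar d)$ with $\Re s>\lambda a^*/2$. With $\zeta_j=i\xi_j/(s+\bar d_j)$, the function $\phi$ is periodic. The required cone is $\bigcup_{\lambda>0}\lambda\mathcal O_d$. \qed

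\section{Proof of Theorem \ref{th:conv}}\label{a:conv}

The exact problem is the case $\HH_j=L^2(\R)$, $d_j=0$ of Section \ref{s:lap}. Both solutions are therefore given by \eqref{eq:sol}, \eqref{eq:E} and \eqref{eq:V}. The polynomial parts agree on $\Omega_0$. So do the functions $F_*$ in \eqref{eq:Fstar}, which are supported in the physical boxes. We only have to compare the one-dimensional resolvents in \eqref{eq:Phi}.

Fix $j$. Let $\mathcal I$ be the $j$-th side of $\Omega_0$, and let $\mathcal P$ be the union of the physical intervals. Lift everything periodically to $\R$, with $\mathcal I$ denoting one copy. For $\kappa$ on the upper branch of $\Gamma$, both factors in \eqref{eq:prod} are positive. With $Y=|s|\kappa_0+\bar\kappa_0d_j$,
\[
\big((\kappa-K_j)^{-1}v\big)(x)=-i\int_{-\infty}^x\exp\Big(i\kappa\int_y^xY\,dz\Big)Y(y)v(y)\,dy .
\]
Let $v$ be supported in $\mathcal P$, and let $x\in\mathcal I$. The part of the integral over $y\in\mathcal I$ is the undamped resolvent on $\R$, applied to $v|_{\mathcal I}$. In the remaining part, $[y,x]$ contains a whole layer. By \eqref{eq:prod} and the inequality of arithmetic and geometric means, that layer contributes at least
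\[
\delta|s|\Im(\kappa\kappa_0)+\sigma\Im(\kappa\bar\kappa_0)\ge\sqrt{\delta\sigma|s|\epsilon\eta}=\sqrt{\eta a\delta\sigma}
\]
to $\Im(\kappa\int_y^xY\,dz)$. The other layers contribute non-negative amounts. On $\mathcal P$ we have $|Y|=|s|$ and $\Im(\kappa Y)\ge\gamma|s|$, where $\gamma=\gamma(\kappa)$. The remaining part is thus bounded by
\[
e^{-\sqrt{\eta a\delta\sigma}}\int_{-\infty}^x|s|\exp\big(-\gamma|s|\operatorname{meas}([y,x]\cap\mathcal P)\big)|v(y)|\,dy .
\]
After the layers are deleted from the line, this integral is the convolution of a periodic function with a kernel of mass $1/\gamma$. The lower branch is treated in the same way, integrating from $+\infty$.

We conclude that the two resolvents, as maps from $L^2(\mathcal P)$ over one period to $L^2(\mathcal I)$, differ in norm by at most $e^{-\sqrt{\eta a\delta\sigma}}/\gamma$. By Lemma \ref{le:res}, each has norm at most $1/\gamma$. Replace the $n$ resolvents in \eqref{eq:Phi} one at a time, and use Lemma \ref{le:symbol} and \eqref{eq:int}. This gives
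\[
\|V-V^{\rm ex}\|_{L^2(\Omega_0)}\le C\epsilon^{-N}e^{-\sqrt{\eta a\delta\sigma}}\|F_*\| .
\]
As in \eqref{eq:Ebound}, it follows for every $a\ge1/t$ that
\[
\|U(t)-U^{\rm ex}(t)\|_{L^2(\Omega_0)}\le Ce^{at-\sqrt{\eta a\delta\sigma}}\sum_{|\alpha|\le k}t^{|\alpha|}\|\partial^\alpha U^0\| .
\]
Let $\rho=\eta\delta\sigma/(4t)$. If $\rho\ge1$, take $a=\rho/t$, so that the exponent equals $-\rho$. If $\rho<1$, take $a=1/t$, so that the exponent is at most $2-\rho$. \qed

\section{Proof of Theorem \ref{th:dg}}\label{a:dg}

The operators \eqref{eq:dgD} and \eqref{eq:dgd} satisfy the hypotheses of Section \ref{s:lap}. An eigenvector with eigenvalue $s$, $\Re s>0$, would be a non-zero solution of \eqref{eq:str} with $F=0$. Hence (i) follows from Theorem \ref{th:lap}(i). Statement (ii) is contained in Theorem \ref{th:main}.

For (iii), note that $\HH$ is finite-dimensional. Theorem \ref{th:lap}(ii) therefore applies to every $F$, with $F_*=\prod_j(K_j-i)F$, and $V$ is rational in $s$. Since $|s+z|\ge(|s|+z)/\sqrt2$ for $z\ge0$,
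\[
\big\|(1+d_j/|s|)^{1/2}(s+d_j)^{-1}\big\|\le\sqrt2/|s| .
\]
Expand the product defining $F_*$. Use this bound in the directions that carry a factor $K_j$, and expand the weight in the others. We obtain
\[
\|V\|\le C\Big(\frac{|s|}a\Big)^N\sum_{\alpha,\beta}|s|^{-|\alpha|-|\beta|/2}\|d^{\beta/2}D^\alpha F\| .
\]
Define the first component $E_0(t)$ of $E(t)$ by \eqref{eq:E}. With $a=1/t$,
\[
\|E_0(t)F\|\le C\sum_{\alpha,\beta}t^{N+1+|\alpha|+|\beta|/2}\|d^{\beta/2}D^\alpha F\| .
\]
By causality we may assume that $f$ has compact support in time. The transform of $G$ is then $s^{-N-2}$ times that of $\partial_t^{N+1}f$. Hence
\[
U(t)=\int_0^tE_0(t-t')\,\partial_t^{N+1}f(t')\,dt',
\]
and the estimate follows. \qed

\section{Proof of Theorem \ref{th:el}}\label{a:el}

\emph{Two dimensions.} Put $b_i=c_{ii}-c_{66}$ and $e=c_{12}+c_{66}$. The trace of $M(\xi)$ is real for real $w$, and the discriminant of its characteristic polynomial is
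\begin{equation}\label{eq:disc}
(b_1w_1-b_2w_2)^2+4e^2w_1w_2 .
\end{equation}
This form is non-negative on $\R^2$ if and only if $(2e^2-b_1b_2)^2\le b_1^2b_2^2$, that is, $e^2(e^2-b_1b_2)\le0$. This proves (i).

\emph{Three dimensions.} Let $(\mu_1,\mu_2,\mu_3)=(c_{44},c_{55},c_{66})$. For $\{i,j,l\}=\{1,2,3\}$, put
\[
e_l=c_{ij}+\mu_l>0,\qquad L_i=w_0+c_{ii}w_i+\mu_lw_j+\mu_jw_l .
\]
The matrix $w_0I+M(\xi)$ has diagonal entries $L_i$ and off-diagonal entries $e_l\xi_i\xi_j$. Its determinant is
\[
p=L_1\Delta+w_1\big(2e_1e_2e_3w_2w_3-e_2^2w_3L_2-e_3^2w_2L_3\big),\qquad\Delta=L_2L_3-e_1^2w_2w_3 .
\]
The cross condition says that $p$ has only real roots $w_0$ for all real $w_1,w_2,w_3$.

We first derive a necessary condition. Assume the cross condition, and consider a real point with $w_1=L_1=\Delta=0$. There, $w_0$ is a root of multiplicity $l\ge2$. If $\partial p/\partial w_1$ were non-zero, a small change of $w_1$ would split this root like the $l$-th roots of a real multiple of $w_1$. Some of them would be non-real for one sign of $w_1$. Therefore
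\[
e_2^2w_3L_2+e_3^2w_2L_3=2e_1e_2e_3w_2w_3 .
\]
As $\Delta=0$, the product of the two terms on the left is $(e_1e_2e_3w_2w_3)^2$, so the two terms are equal. We conclude that
\begin{equation}\label{eq:nec}
w_1=L_1=\Delta=0,\quad w_2w_3\ne0\qquad\Longrightarrow\qquad L_2=\frac{e_1e_3}{e_2}\,w_2 .
\end{equation}
On the set $w_1=L_1=0$,
\begin{equation}\label{eq:line}
L_2=(c_{22}-\mu_3)w_2+(\mu_1-\mu_2)w_3,\qquad L_3=(\mu_1-\mu_3)w_2+(c_{33}-\mu_2)w_3 .
\end{equation}

\emph{Case 1: three distinct shear moduli.} Label the axes so that $\mu_1$ is the middle one. By \eqref{eq:line}, $\Delta$ is a binary quadratic form in which $w_2^2$ and $w_3^2$ have coefficients of opposite signs. It vanishes in two independent real directions with $w_2w_3\ne0$. Under the cross condition, the linear identity in \eqref{eq:nec} holds in both directions, hence identically. This forces $\mu_1=\mu_2$, a contradiction.

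\emph{Case 2: equal shear moduli $\mu$.} Let $\Xi=\operatorname{diag}(\xi_j)$. Then $M(\xi)=\mu(w_1+w_2+w_3)I+\Xi B\Xi$, and $\Xi B\Xi$ has the same eigenvalues as $B\,\Xi^2$. If $B$ is positive semi-definite, these are the eigenvalues of the real symmetric matrix $B^{1/2}\Xi^2B^{1/2}$, so they are real.

Conversely, assume the cross condition. G{\aa}rding's theorem applies to $\det(uI+B\operatorname{diag}(w_j))$, as a polynomial in $(u,w)$, with the direction $(1,0,0,0)$. On the $j$-th coordinate axis it equals $u^2(u+B_{jj}w_j)$, and $B_{jj}>0$. So the three coordinate vectors with $u=0$ belong to $\overline{\mathcal C}$, and so does their sum. By \eqref{eq:garfac}, the eigenvalues of $B$ are non-negative. This is (A).

\emph{Case 3: $\mu_1=\mu_2=\mu\ne\mu_3$, after relabelling.} Put $b_1=c_{11}-\mu_3$, $b_2=c_{22}-\mu_3$, $b_3=c_{33}-\mu$, and $u=w_0+\mu_3(w_1+w_2)+\mu w_3$. Then
\[
L_1=u+b_1w_1,\qquad L_2=u+b_2w_2,\qquad L_3=u+(\mu-\mu_3)(w_1+w_2)+b_3w_3 .
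\]
Assume the cross condition. We claim that $b_2=e_1e_3/e_2$. On $w_1=L_1=0$,
\[
\Delta=w_2\big(b_2(\mu-\mu_3)w_2+(b_2b_3-e_1^2)w_3\big).
\]
If $e_1^2\ne b_2b_3$, this has a zero with $w_2w_3\ne0$, and the claim follows from \eqref{eq:nec}.

If $e_1^2=b_2b_3$, set $w_3=1$ and expand $p$ at $u=w_1=w_2=0$. The terms of lowest order are
\[
b_3\big((u+b_1'w_1)u-e'^2w_1w_2\big),\qquad b_1'=b_1-\frac{e_2^2}{b_3},\quad e'=e_3-\frac{e_1e_2}{b_3}.
\]
By scaling and Hurwitz's theorem, this quadratic has real roots $u$ for all real $w_1,w_2$. Its discriminant $b_1'^2w_1^2+4e'^2w_1w_2$ is therefore non-negative, so $e'=0$. Then $e_1e_3/e_2=e_1^2/b_3=b_2$, and the claim holds again.

By symmetry, $b_1=e_2e_3/e_1$. Thus $e_3^2=b_1b_2$ and $b_1e_1^2=b_2e_2^2=e_1e_2e_3$, and $p$ factors as
\begin{equation}\label{eq:fac}
p=u\big((u+b_1w_1+b_2w_2)L_3-w_3\ell\big),\qquad\ell=e_2^2w_1+e_1^2w_2 .
\end{equation}
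The discriminant of the second factor with respect to $w_0$ is
\begin{equation}\label{eq:disc3}
(\ell'-b_3w_3)^2+4w_3\ell,\qquad\ell'=(c_{11}-\mu)w_1+(c_{22}-\mu)w_2 .
\end{equation}
If $\ell$ and $\ell'$ were independent, it would be negative at $w_3=1$, $\ell'=b_3$, $\ell=-1$. Hence
\[
\frac{c_{11}-\mu}{c_{22}-\mu}=\frac{e_2^2}{e_1^2}=\frac{c_{11}-\mu_3}{c_{22}-\mu_3}.
\]
Since $\mu\ne\mu_3$, this gives $c_{11}=c_{22}$. Then $e_1=e_2$ and $e_3=b_1$, which means $c_{13}=c_{23}$ and $c_{12}=c_{11}-2c_{66}$. The solid is transversely isotropic about the $x_3$-axis.

Finally, \eqref{eq:fac} holds for every solid that is transversely isotropic about this axis, whether or not $\mu=\mu_3$. For such a solid, \eqref{eq:disc3} has the form \eqref{eq:disc} in the variables $w_1+w_2$ and $w_3$. It is non-negative exactly when $e_1^2\le(c_{11}-\mu)(c_{33}-\mu)$. This is (B). \qed

\end{document}
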